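# A short proof of the Ramsey formula for separated caterpillars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damnjanović, Furmanov, Maccarello and Menet proved that the multicolor cyclic and dihedral Ramsey numbers of separated caterpillars equal the Ramsey numbers of stars of the same orders. We give a short, self-contained proof. A single construction gives the lower bound in all cases: color the short chords according to their length, and split the long chords into matchings.

## 1. Introduction

A graph of order $n$ has vertex set $\mathbb Z_n=\{0,\dots,n-1\}$, equally spaced clockwise around a circle. A *cyclic copy* of $H$ in $G$ is an embedding of $H$ as a subgraph of $G$ that preserves the cyclic order. A *dihedral copy* may preserve or reverse it.

The number $R_{\rm cyc}(H_1,\dots,H_k)$ is the least $n$ such that every $k$-coloring of the edges of $K_n$ has, for some $j$, a cyclic copy of $H_j$ in color $j$. The number $R_{\rm dih}$ is defined in the same way with dihedral copies. Clearly $R_{\rm dih}\le R_{\rm cyc}$.

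A *separated caterpillar* with $m\ge1$ edges is, up to rotation, a tree on $\{0,\dots,m\}$ whose edges can be listed as $u_1v_1,\dots,u_mv_m$ with

$$u_1\le u_2\le\dots\le u_m<v_m\le\dots\le v_2\le v_1. \tag{1}$$

Stars and alternating (zigzag) paths are examples. We reprove the main theorem of [3].

**Theorem** ([3, Theorem 1.3]). *Let $k\ge 1$, and for $1\le j\le k$ let $H_j$ be a separated caterpillar of order $d_j+2$, where $d_j\ge0$. Let $D=\sum_j d_j$, and let $t$ be the number of odd $d_j$. Then*

$$R_{\rm cyc}(H_1,\dots,H_k)=R_{\rm dih}(H_1,\dots,H_k)=N:=\begin{cases}D+1&\text{if $t$ is even and positive,}\\ D+2&\text{otherwise.}\end{cases}$$

### Previous work

The case of stars is due to Burr and Roberts [2]. Kucheriya, Petr and Yan [5, Theorem 2.4] proved the two-color case for an alternating path against a star or another alternating path. Their colorings depend only on the lengths of the edges. To my knowledge, the only earlier proof of the full theorem is the one in [3].

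In both [3] and [5], the upper bound follows by counting edges. The count uses an extremal theorem of Perles (see [6, p. 292]) and of Brass, Károlyi and Valtr [1, Theorem 7].

The work lies in the lower bound, which [3, Theorem 3.4] proves in three cases. The main case singles out a largest odd order, separates order three from the larger odd orders, and pairs up colors. It then builds nested sets of lengths, with parity corrections, so that each pair of colors can share one odd length. The leftover colors are handled by Stong's theorem on 1-factorizations of Cayley graphs [9], and four kinds of color class are checked.

### What is new

The new part is the lower-bound coloring in Section 3. It rests on one observation: if the edges longer than some threshold form a matching, then a copy of a separated caterpillar uses at most one of them.

The proof of [3, Lemma 3.3] uses this fact for a matching whose edges all have the same length. Allowing mixed lengths lets one threshold serve every color. We then need no distinguished color, pairing of colors, nested sets or special treatment of order three. All color classes are checked by one count. As in [3], the coloring avoids all separated caterpillars of the given orders simultaneously.

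Lemmas 1 and 2 below are classical. We prove both in full, so the argument uses no outside result.

## 2. Chains

For distinct $x,y\in\mathbb Z_n$, the *arc* $[x,y]$ runs clockwise from its *start* $x$ to its *end* $y$. Its *size* is $(y-x)\bmod n$. An edge $xy$ has two arcs, $[x,y]$ and $[y,x]$. Their sizes are $s$ and $n-s$, where $s\le n/2$ is the *length* of the edge.

A *chain* in a graph $G$ is a sequence $A_1\supsetneq\dots\supsetneq A_m$ of arcs of edges of $G$ in which any two consecutive arcs have the same start or the same end. Its *type* is the word in $\{\text{start},\text{end}\}^{m-1}$ that records which is shared at each step. Sizes strictly decrease along a chain, and consecutive arcs belong to distinct edges with a common vertex.

Let $H$ be as in (1). The differences $v_i-u_i$ strictly decrease and lie in $\{1,\dots,m\}$, so they are $m,m-1,\dots,1$. Hence exactly one of $u_i,v_i$ changes at each step, and the arcs $[u_i,v_i]$ form a chain. Call its type the *type of $H$*. We need two facts.

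**(a)** *A dihedral copy of $H$ in $G$ gives a chain of $m$ arcs in $G$.* Take the image of the chain of $H$. Reversing the cyclic order only interchanges starts and ends.

**(b)** *A chain in $G$ of the type of $H$ gives a cyclic copy of $H$.* Write its arcs as $[x_i,y_i]$, and rotate so that $x_1=0$. Then $x_1\le\dots\le x_m<y_m\le\dots\le y_1$, with equalities in exactly the same places as in (1). So $u_i\mapsto x_i$, $v_i\mapsto y_i$ is a well-defined increasing embedding.

## 3. The lower bound

The following lemma and its method come from design theory; see Stanton and Goulden [7] and Stern and Lenz [8].

**Lemma 1.** *If $n$ is even and $p\ge0$, then the edges of $K_n$ of length greater than $p$ can be partitioned into perfect matchings.*

*Proof.* For $p<s\le n/2$, let $E_s$ be the set of edges of length $s$. The set $E_{n/2}$ is a perfect matching. For odd $s<n/2$, the edges $\{x,x+s\}$ of $E_s$ split into two perfect matchings according to the parity of $x$.

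For even $s<n/2$, borrow the matching $M=\{\{x,x+s+1\}:x\text{ even}\}$. It is one of the matchings just listed, and different values of $s$ borrow different ones. So it suffices to split $E_s\cup M$ into three perfect matchings.

The graph $E_s$ consists of a 2-regular graph on the even vertices and its translate by $s+1$ on the odd vertices. Label the edges of the first graph greedily with $1,2,3$ so that edges with a common vertex get different labels. Copy these labels to the translate. For even $x$, the vertices $x$ and $x+s+1$ now see the same two labels; give the edge of $M$ joining them the third. Every vertex then sees each label exactly once. ∎

**The coloring.** Put $n=N-1$ and $p=\sum_j\lfloor d_j/2\rfloor$. Since $D=2p+t$, we have $n\ge 2p+1$. Call an edge of $K_n$ *short* if its length is at most $p$, and *long* otherwise.

Every vertex lies on exactly $n-1-2p\le t$ long edges, and $n$ is even whenever $t>0$. By Lemma 1, the long edges therefore split into at most $t$ perfect matchings. Color as follows.

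- Distribute the lengths $1,\dots,p$ arbitrarily among the colors, giving $\lfloor d_j/2\rfloor$ lengths to color $j$. Each short edge gets the color of its length.
- Give the long matchings distinct colors, chosen from the $t$ colors $j$ with $d_j$ odd.

**Verification.** Consider a chain in color $j$. Its arcs have distinct sizes, and each length accounts for at most two sizes. So at most $2\lfloor d_j/2\rfloor$ of its arcs belong to short edges.

The arcs of long edges are those of size strictly between $p$ and $n-p$. Since sizes decrease, these arcs occur consecutively in the chain. But two consecutive arcs cannot both come from one matching. So the chain has at most one such arc, and none if $d_j$ is even.

The chain therefore has at most $d_j$ arcs. By (a), color $j$ contains no dihedral copy of any separated caterpillar with $d_j+1$ edges. Hence $R_{\rm dih}(H_1,\dots,H_k)\ge N$.

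## 4. The upper bound

The next lemma is the bound of Perles and of Brass, Károlyi and Valtr [1, 6]. We prove it by the standard device of deleting an extreme edge at every vertex (compare [4]), applied here to arcs. Write $e(G)$ for the number of edges of $G$.

**Lemma 2.** *Let $H$ be a separated caterpillar of order $d+2$. Every graph $G$ of order $n$ with $2e(G)>dn$ contains a cyclic copy of $H$.*

*Proof.* Let $w_1\dots w_d$ be the type of $H$. Begin with all $2e(G)$ arcs of edges of $G$. In round $i=1,\dots,d$, group the remaining arcs by their start or by their end, as $w_i$ prescribes, and delete the largest arc of each nonempty group.

Each round deletes at most $n$ arcs, so some arc $A_{d+1}$ survives all rounds. For $i=d,\dots,1$ in turn, the arc $A_{i+1}$ survived round $i$; let $A_i$ be the arc deleted from its group in that round. Then $A_1,\dots,A_{d+1}$ is a chain of type $w_1\dots w_d$, and (b) applies. ∎

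We finish by counting edges, as in [3, 5]. Suppose that $K_N$ has color classes $G_1,\dots,G_k$, and that no $G_j$ contains a cyclic copy of $H_j$. Lemma 2 gives $2e(G_j)\le d_jN$ for each $j$, so

$$N(N-1)=\sum_j2e(G_j)\le DN.$$

This is false if $N=D+2$. Otherwise $N=D+1$, which forces $2e(G_j)=d_jN$ for every $j$. But in this case $t$ is even and positive, so $N$ is odd and some $d_j$ is odd, a contradiction.

Thus $N\le R_{\rm dih}\le R_{\rm cyc}\le N$, and the Theorem is proved. ∎

## 5. Remarks

**An example.** For three separated caterpillars of order five, we have $p=t=3$ and $N=11$. The long edges of $K_{10}$ have lengths 4 and 5, and Lemma 1 splits them into

$$\{04,28,59,37,16\},\qquad\{48,26,39,17,05\},\qquad\{06,15,49,38,27\}.$$

Color $j$ consists of the $j$-th matching and all edges of length $j$.

**Some factorization is unavoidable.** If $k$ is odd and every $H_j$ has order three, the lower bound says exactly that $K_{k+1}$ splits into perfect matchings. So the Theorem itself contains the case $p=0$ of Lemma 1.

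**An extension.** The *nested matching* of even order $b$ has the edges $\{i,b-1-i\}$. Problem 5.3 of [3] asks for the Ramsey numbers of separated caterpillars mixed with nested matchings. Because our coloring may distribute the short lengths arbitrarily, it settles the following case. When all the caterpillars are stars, this case is contained in [3, Theorem 1.5].

**Corollary.** *The Theorem remains true if any number of the $H_j$ are instead nested matchings of order $d_j+2\equiv2\pmod4$.*

*Proof.* We use two observations from [5, Section 3] and [3, Section 4]. Let $H_j$ be such a matching and write $d_j=4r$, so that $H_j$ has $2r+1$ edges.

For the lower bound, choose the lengths given to each color to be consecutive. Color $j$ has no long edges, so its arc sizes lie in two intervals of $2r$ integers each. A dihedral copy of $H_j$ would give $2r+1$ nested arcs with no common endpoints, whose sizes differ pairwise by at least two. Each interval holds at most $r$ such sizes, so there is no copy.

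For the upper bound, partition the edges $xy$ of $K_N$ into $N$ classes according to $x+y\bmod N$. Each class consists of parallel chords, any $2r+1$ of which form a cyclic copy of $H_j$. If $G_j$ has no such copy, then $2e(G_j)\le4rN=d_jN$. This is all that the count in Section 4 requires. ∎
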